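# Many-body localization through pairwise correlations: size-independent bounds and exact strong-disorder laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically how one- and two-point correlation measures respond to many-body localization (MBL) in the Heisenberg spin-1/2 ring with exchange $J$ and random fields of strength $h$. Simulations of short chains suggest that the global entanglement $G_E$ and the geometric discord $Q_G$ detect the same phenomenon. We prove that $G_E$ bounds the mean discord from both sides, for every length $N$ and without assuming an MBL phase. With $p=N/[2(N-1)]$, we also prove that $G_E$ is at least $\pi pJ/h$ and that the mean discord is at most $p(J/h)[\ln(4h/J)-1]$, up to higher orders in $J/h$. Equality in the first bound forces exact laws for the quantum, classical, and total correlations. It holds for $N$ up to a power of $h/J$, and for all $N$ under a logarithmic light-cone hypothesis. The decay exponent $0.7$ found numerically cannot be asymptotic.

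## I. Introduction

Correlation measures from quantum information theory are standard probes of phase transitions [1,2]. They are also applied to MBL, the persistence of localization in highly excited states of interacting disordered systems [3,4]. Measures involving one or two spins are especially useful because they require little tomography.

For the random-field Heisenberg chain, da C. Filho, Saguia, Santos, and Sarandy [5] used such measures to locate the transition at lengths $N\le16$. They obtained $h_c/J=3.8\pm0.2$ from the global entanglement, in agreement with Ref. [6], and $h_c/J\approx3.4$ from the derivatives of geometric two-spin correlations. At strong disorder they fitted the decays $h^{-1}$ and $h^{-0.7}$, respectively.

Such estimates were later found to drift with $N$ [7]. Avalanche studies now place the transition, if there is one, at $h_c/J\gtrsim20$ [8,9]. Whether pairwise measures agree with one another in long, strongly disordered chains is therefore beyond the reach of exact diagonalization.

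Rigorous work has not settled this question. The proofs of full-spectrum MBL in Refs. [10–12] use additional disorder in the couplings, together with a level-spacing assumption or heavy-tailed weak bonds. For uniform exchange, localization is known in fixed energy intervals above the ground state of the easy-axis chain [13], and in finite segments without resonances [14].

The closest analytical results on pairwise measures concern isolated resonances. Bera and Lakshminarayan [15] showed that a system of two spins has mean concurrence $(J/h)[\ln(4h/J)-1]$ to leading order. Haldar *et al.* [16] analyzed a resonant pair in a background assumed to be frozen.

In the present work we control the surrounding chain. Our main result (Theorem 3) is a two-sided inequality between the one-point and two-point measures, valid for all $N$. The two-spin formulas turn out to be bounds for chains of any length, and a single number, $G_E$, decides whether they are attained (Theorems 1 and 4). Theorem 2 gives conditions under which they are. We do not compute $h_c$ or prove MBL at fixed $h$ as $N\to\infty$, and our bounds are informative only at strong disorder.

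## II. Heisenberg spin-1/2 chain in a random magnetic field

Consider a ring of even length $N\ge8$ with

$$H=\sum_{k=1}^N\left(J\,\mathbf S_k\cdot\mathbf S_{k+1}+h_kS_k^z\right),\tag{1}$$

where the $h_k$ are independent and uniform in $[-h,h]$. We set $J=1$ and take $h\ge4$. With $Z_k=\sigma^z_k$ and $F_{kl}=\sigma_k^+\sigma_l^-+\sigma_k^-\sigma_l^+$, we have $H=H_0+H_{\rm ex}$, where

$$H_0=\tfrac12\sum_kh_kZ_k,\qquad H_{\rm ex}=\sum_k\left(\tfrac12F_{k,k+1}+\tfrac14Z_kZ_{k+1}\right).$$

Each exchange term is half a swap plus a constant, so its commutator with an operator $O$ has norm at most $\|O\|$.

The spectrum is almost surely simple, because its discriminant is a polynomial in the fields that is nonzero for large generic fields. The same holds for open segments. Eigenvectors can be chosen real.

We work in the sector of zero magnetization and write $\langle O\rangle$ for the expectation in an eigenstate. For each realization, the mean of $\langle O\rangle$ over the eigenstates is the normalized sector trace $\operatorname{tr}O$. The symbol $\mathbb E$ averages over eigenstates and disorder, and is invariant under translations and reflections. A central energy window is treated at the end of Sec. IV. Constants in $O(\cdot)$ and $\lesssim$ are independent of $N$ and $h$.

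We focus on the bond $(1,2)$. Its detuning $\delta=h_1-h_2$ has density $\varrho(\delta)=(2h-|\delta|)_+/4h^2$. Set

$$\Lambda=1+|\delta|,\qquad\Lambda_L=1+|h_0-h_1|,\qquad\Lambda_R=1+|h_2-h_3|.$$

For each of these variables, integration over either of its fields gives a mean inverse $\lesssim\ln h/h$ and a mean inverse square $\lesssim1/h$. Define

$$F=F_{12},\quad D=\tfrac12(Z_1-Z_2),\quad M=\tfrac12(Z_1+Z_2),\quad B=\sigma_1^+\sigma_2^--\sigma_1^-\sigma_2^+ .$$

The projector on antiparallel spins is $P=D^2=F^2$, and $\operatorname{tr}P=p=N/[2(N-1)]$.

With its neighbors frozen, the pair has the Hamiltonian $K=\frac12(\Delta D+F)$, where $\Delta=\delta+\frac12(Z_0-Z_3)$. Let

$$\Omega=\sqrt{1+\Delta^2},\qquad n=\frac{\Delta D+F}{\Omega},\qquad Y=\frac{D-\Delta F}{\Omega^2},\qquad\zeta_{1,2}=M\pm\frac{\Delta n}{\Omega}.$$

Then $\Omega\ge\Lambda/3$ and $n^2=P$. Direct multiplication gives

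$$Z_1=\zeta_1+Y,\qquad Z_2=\zeta_2-Y,\qquad F=n/\Omega-\Delta Y,\tag{2}$$

$$\zeta_1^2=\zeta_2^2=1-P/\Omega^2,\qquad\zeta_1\zeta_2=Z_1Z_2+P/\Omega^2,\qquad[K,B]=\Delta F-D.\tag{3}$$

The predictions of the frozen-neighbor picture are $x=\langle P/\Omega^2\rangle$ and $y=\langle P/\Omega\rangle$. The operator $\Delta$ takes the values $\delta$ and $\delta\pm1$, and a unit shift changes $\varrho$ by at most $1/4h^2$. Integrating against $\varrho$,

$$\mathbb Ex=\frac{\pi p}{2h}+O\!\left(\frac{\ln h}{h^2}\right),\qquad\mathbb Ey=\frac ph(\ln4h-1)+O\!\left(\frac{\ln h}{h^2}\right).\tag{4}$$

To control the rest of the chain, we write the unwanted terms as time derivatives, as in work on asymptotic localization [17]. Let $O(t)=e^{iHt}Oe^{-iHt}$ and $O^\tau=\tau^{-1}\int_0^\tau O(t)\,dt$. Define

$$v=\sum_\omega\frac1{1+|\omega|},$$

where $\omega$ runs over the forms $\sum_{j=-1}^4\epsilon_jh_j$ with $\epsilon_j\in\{0,\pm1\}$ and $(\epsilon_0,\epsilon_3)\ne(0,0)$. Integration over $h_0$ or $h_3$ gives

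$$v\lesssim1,\qquad\mathbb E[v\,|\,h_1,h_2]\lesssim\ln h/h.\tag{5}$$

**Lemma 1.** For $\tau\ge1$, $t\ge0$, and every eigenstate,

$$\|Y^\tau\|\lesssim\frac{v+1/\tau}{\Lambda^2},\qquad|\langle Y\rangle|\lesssim\frac v{\Lambda^2},\qquad|\langle\Delta Y\rangle|\lesssim\frac v\Lambda,\tag{6}$$

$$\|\zeta_1(t)-\zeta_1\|\lesssim(1+t)\left(\frac1{\Lambda_L}+\frac v\Lambda\right).\tag{7}$$

*Proof.* Let $X$ be a product of factors $1,Z_j,\sigma_j^\pm$ on the sites $-1,\dots,4$. Then $[H_0,X]=\omega X$, where $\epsilon_j=\pm1$ records a factor $\sigma_j^\pm$. Since $\omega X=[H,X]-[H_{\rm ex},X]$ and at most seven bonds meet these sites,

$$\Big\|\int_0^tX(s)\,ds\Big\|\le\min\Big(t,\frac{2+7t}{|\omega|}\Big)\lesssim\frac{1+t}{1+|\omega|}.\tag{8}$$

Now let $O$ act on the sites $0,\dots,3$ and commute with $Z_0$, $Z_3$, and $M$. Then

$$[H,O]=[K,O]+[W,O],\qquad W=\tfrac12(F_{-1,0}+F_{01}+F_{23}+F_{34}).$$

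Every term of $W$ flips spin 0 or spin 3. Hence $[W,O]$ is a sum of boundedly many products $X$, with coefficients $\lesssim\|O\|$ and frequencies among those defining $v$. By Eq. (8),

$$\Big\|\int_0^t[W,O](s)\,ds\Big\|\lesssim(1+t)\,v\|O\|.\tag{9}$$

It follows that $\|[K,O]^\tau\|\lesssim(v+1/\tau)\|O\|$. The choices $O=-B/\Omega^2$ and $O=-\Delta B/\Omega^2$ give $[K,O]=Y$ and $[K,O]=\Delta Y$. Eigenstate expectations are unchanged by time averaging, so letting $\tau\to\infty$ completes Eq. (6).

Finally, $[K,\zeta_1]=0$, so $[H,\zeta_1]=\frac12[F_{01},Z_1]-[W,Y]$. The first term has frequencies $\pm(h_0-h_1)$, and $\|Y\|\le3/\Lambda$. Equations (8) and (9) give Eq. (7). ∎

## III. Global entanglement

Global entanglement is the site average of the single-spin linear entropy [18]. With $m_k=\langle Z_k\rangle$, this entropy is $g_k=2(1-\operatorname{Tr}\rho_k^2)=1-m_k^2$. We write $G_E=\mathbb Eg_1$.

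Let $V_i$ be the variance of $\zeta_i$ in the eigenstate. Let $\mathcal R$ be the event $\Lambda\le\Lambda_L$, on which the right bond of site 1 is the more resonant one. We write $\mathbb E[\,\cdot\,;\mathcal R]$ for a mean restricted to this event.

**Theorem 1.** For every $N$,

$$G_E=\frac{\pi p}h+2\mathcal V+O\!\left(\frac{\ln h}{h^2}\right),\qquad\mathcal V=\mathbb E[V_1;\mathcal R]\ge0.\tag{10}$$

*Proof.* Equations (2), (3), and (6) give

$$g_i=x+V_i+O(v/\Lambda^2),\qquad i=1,2.\tag{11}$$

Reflection about site 1 exchanges $\mathcal R$ with its complement, up to a null set, so $G_E=2\mathbb E[g_1;\mathcal R]$. Given $h_1$ and $h_2$, the complement has probability at most $|\delta|/h$. Since $x\lesssim\Lambda^{-2}$, we get $\mathbb E[x;\mathcal R^c]\lesssim\ln h/h^2$. By Eq. (5), $\mathbb E[v/\Lambda^2]$ obeys the same bound. Now use Eq. (4). ∎

If $x_L$ is the mirror image of $x$ about site 1, the same estimates show that

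$$\mathbb E|g_1-x-x_L|\lesssim\mathcal V+\ln h/h^2.\tag{12}$$

The excess $\mathcal V$ measures slow relaxation. To bound it, define $\|O\|_2^2=\mathbb E\operatorname{tr}O^\dagger O$. Let $Z_1^{(\ell)}(t)$ evolve under the open segment of radius $\ell$ about site 1. Consider the light-cone condition

$$\|Z_1(t)-Z_1^{(\ell)}(t)\|_2\le C_1\left(t\,h^{-c_1\ell}+h^{-2}\ell^{-1}\right)\quad\text{for }t\ge0,\ \ell_*\le\ell<N/2,\tag{13}$$

with positive constants $C_1,c_1,\ell_*$ independent of $N$ and $h$. The second term allows for rare regions.

**Theorem 2.** If Eq. (13) holds and $h$ is large enough, then

$$G_E=\frac{\pi p}h+O(h^{-4/3}\ln h).\tag{14}$$

Moreover, there is $c_0\in(0,1]$ such that Eq. (13), and hence Eq. (14), holds unconditionally for large $h$ and $N\le h^{c_0}$.

The last statement is proved in the Appendix, using Ref. [14]. To pass from finite times to eigenstates without a level-spacing assumption, we use Ky Fan's convexity of eigenvalue sums [19].

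**Lemma 2.** Take a ring or open segment of $L$ sites containing site 1. Let $\Pi$ keep the diagonal part of an operator in its eigenbasis. For its own dynamics,

$$\|Z_1^\tau-\Pi Z_1\|_2^2\le\frac{2\cdot4^L}{h\tau}.$$

*Proof.* Put $d=2^L$ and $\lambda=h_1/2$, and fix the other fields outside a null set. The eigenvalues $E_1>\dots>E_d$ are then simple except at finitely many $\lambda$. The sum $\Sigma_j=E_1+\dots+E_j$ is convex in $\lambda$, and $|\Sigma_j'|\le j$. By second-order perturbation theory,

$$\Sigma_j''=2\sum_{a\le j<b}\frac{|(Z_1)_{ab}|^2}{E_a-E_b},\qquad\int\Sigma_j''\,d\lambda\le2j.$$

Every pair $a<b$ occurs for some $j$, and $\lambda$ has density $1/h$. Summing over $j<d$ shows that the disorder mean of $\sum_{a\ne b}|(Z_1)_{ab}|^2/|E_a-E_b|$ is at most $d^2/h$.

Time averaging multiplies $|(Z_1)_{ab}|^2$ by at most $2/(\tau|E_a-E_b|)$. Finally, for a positive operator on these $L$ sites, $\operatorname{tr}$ is at most the unnormalized trace on those sites. ∎

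*Proof of Eq. (14).* We first show that, for $\tau_0=h^{1/3}$ and the full ring,

$$\|Z_1^{\tau_0}-\Pi Z_1\|_2^2\lesssim\frac1{h\tau_0}.\tag{15}$$

Fix an integer $\ell_0\ge\max(\ell_*,10/c_1)$. Set $\ell_j=2^j\ell_0$ and, for $j\ge1$, $\tau_j=h^38^{2\ell_j+1}$. If $N\le2\ell_0$, Eq. (15) follows from Lemma 2.

Otherwise, for each $j$ with $\ell_j<N/2$, we compare $Z_1^{\tau_j}$ with $Z_1^{\tau_{j+1}}$ in two steps.

First, replace the ring by the segment of radius $\ell_j$. Once $h^{c_1/2}\ge2\cdot8^4$, we have $\tau_{j+1}h^{-c_1\ell_j}\le8h^{-2}2^{-\ell_j}$. By Eq. (13), the replacement costs $O(h^{-2}/\ell_j)$.

Second, by Lemma 2, both segment averages lie within $h^{-2}2^{-\ell_j}$ of the diagonal part of $Z_1$ for that segment. The only exception is the average at time $\tau_0$, whose distance is $O((h\tau_0)^{-1/2})$.

At the first $j$ with $\ell_j\ge N/2$, Lemma 2 for the ring gives $\|Z_1^{\tau_j}-\Pi Z_1\|_2\le h^{-2}$. Summing over $j$ proves Eq. (15).

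Next, $\mathcal V=\|1_{\mathcal R}(\zeta_1-\Pi\zeta_1)\|_2^2$, and

$$\zeta_1-\Pi\zeta_1=(\zeta_1-\zeta_1^{\tau_0})+(Z_1^{\tau_0}-\Pi Z_1)-(1-\Pi)Y^{\tau_0}.$$

The map $1-\Pi$ is a contraction. Given $h_0$ and $h_1$, the event $\mathcal R$ has probability at most $\Lambda_L/h$, so $\mathbb E[\Lambda_L^{-2};\mathcal R]\lesssim\ln h/h^2$. Equations (5)–(7) and (15) then give

$$\mathcal V\lesssim\frac{\tau_0^2\ln h}{h^2}+\frac1{h\tau_0}\lesssim h^{-4/3}\ln h.$$

Equation (14) follows from Eq. (10). ∎

Equation (14) confirms the exponent 1 fitted in Ref. [5] and supplies the coefficient. It also shows that $G_E$ decreases from $N$ to $N+2$ when $h$ is large enough, because $p$ does. This ordering of the curves, which forms one side of a finite-size crossing, comes from the zero-magnetization constraint.

## IV. Geometric correlations for two-qubit states

Let $\rho$ be the state of spins 1 and 2, and let $\pi_\rho$ be the product of its marginals. The trace-norm measures of Ref. [5] are

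$$Q_G=\min_{\mathcal M}\operatorname{Tr}|\rho-\mathcal M(\rho)|,\quad C_G=\max_{\mathcal M}\operatorname{Tr}|\mathcal M(\rho-\pi_\rho)|,\quad T_G=\operatorname{Tr}|\rho-\pi_\rho|,$$

where $\mathcal M$ is a projective measurement of spin 1. Here $\rho$ is real and commutes with $Z_1+Z_2$. With $f=\langle F\rangle$ and $\kappa=\langle Z_1Z_2\rangle-m_1m_2$, the closed formulas for X-states [20,21] reduce to

$$Q_G=|f|,\qquad C_G=\max(|f|,|\kappa|),\qquad T_G=\max\left(|\kappa|,|f|+\tfrac12|\kappa|\right).\tag{16}$$

We denote their means by $\bar Q$, $\bar C$, and $\bar T$.

**Theorem 3.** Let $q=1-G_E$ and $\varepsilon=8\ln(2h)/h$. There is an absolute constant $A$ such that, for every $N$,

$$\tfrac14q^3-\varepsilon\le\mathbb E\big[|\delta|Q_G\big]\le\sqrt q+\varepsilon,\tag{17}$$

$$p\ln\frac h{1+hG_E}-A\le h\bar Q\le p\ln(1+hq)+A,\tag{18}$$

$$\bar Q\le\bar C\le\bar T\le\bar Q+G_E.\tag{19}$$

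*Proof.* Equation (19) follows from Eq. (16) and $|\kappa|\le\sqrt{g_1g_2}$. For the other bounds, compute

$$[H,B]=\delta F-D+\tfrac12\left(Z_0F-Z_3F-Z_1F_{02}+Z_2F_{13}\right).\tag{20}$$

Each of the last four terms has the form $Z_jF_{kl}$ on three consecutive sites. The operator $B'=Z_j(\sigma_k^+\sigma_l^--\sigma_k^-\sigma_l^+)$ satisfies

$$[H_0,B']=(h_k-h_l)Z_jF_{kl},\qquad\|[H_{\rm ex},B']\|\le4.$$

Commutators with $H$ have zero expectation in an eigenstate. Hence $|\langle Z_jF_{kl}\rangle|\le u(h_k-h_l)$, where $u(s)=\min(1,4/|s|)$. Put $w=|\langle D\rangle|=\frac12|m_1-m_2|$. Equation (20) now gives, in every eigenstate,

$$\big|\,|\delta|Q_G-w\,\big|\le r:=u(\delta)+\tfrac12u(h_0-h_2)+\tfrac12u(h_1-h_3).\tag{21}$$

Each $u$ has mean at most $(4/h)\ln(eh/2)$, so $\mathbb Er\le\varepsilon$.

Since $\mathbb Ew^2\le q$ and $w\le1$, Eq. (17) follows once we show $\mathbb Ew^2\ge q^3/4$. For lattice momenta $\theta\in(-\pi,\pi]$, let

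$$s(\theta)=N^{-1}\,\mathbb E\Big|\sum_ke^{i\theta k}m_k\Big|^2.$$

We have $s(0)=0$. The Cauchy–Schwarz inequality and $\operatorname{tr}Z_kZ_l=-1/(N-1)$ for $k\neq l$ give $s(\theta)\le2p$.

The weights $s(\theta)/N$ sum to $q$, and those with $|\theta|\le\pi z$ sum to at most $2pz$. Using $\sin^2(\theta/2)\ge\theta^2/\pi^2$ and $p\le4/7$,

$$\mathbb Ew^2=\frac1N\sum_\theta s(\theta)\sin^2\frac\theta2\ge\int_0^{q/2p}2z\,(q-2pz)\,dz=\frac{q^3}{12p^2}\ge\frac{q^3}4.$$

We turn to Eq. (18). The event $|\delta|\le1$ has probability at most $1/h$. Integrating first over $h_0$ and $h_3$ gives $\mathbb E[r/|\delta|;|\delta|>1]\lesssim1/h$. Thus

$$\bar Q=\mathbb E\big[w/|\delta|;\,|\delta|>1\big]+O(1/h).\tag{22}$$

Let $P_{\uparrow\downarrow}$ and $P_{\downarrow\uparrow}$ be the probabilities of the two antiparallel configurations. Then

$$0\le\langle P\rangle-w=2\min(P_{\uparrow\downarrow},P_{\downarrow\uparrow})\le1-|m_1|\le g_1.\tag{23}$$

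For the upper bound, take $R=1+hq$. By Eq. (23), the range $1<|\delta|\le R$ contributes at most $(p/h)\ln R$ to Eq. (22). By the Cauchy–Schwarz inequality, the range $|\delta|>R$ contributes at most $\sqrt{q/(hR)}\le1/h$.

For the lower bound, take $R=1+hG_E\le2h$ and keep only $|\delta|>R$. By Eq. (23), this range contributes at least

$$p\,\mathbb E\big[|\delta|^{-1};|\delta|>R\big]-\frac{G_E}R\ge\frac ph\Big(\ln\frac hR-1\Big)-\frac1h.\qquad∎$$

Theorem 3 has three consequences.

First, along any sequence with $h\to\infty$, however fast $N$ grows, $G_E\to1$ if and only if $\mathbb E[|\delta|Q_G]\to0$. The weighted discord and the global entanglement therefore agree on whether spins stay polarized at strong disorder. With our explicit constant, the lower bound in Eq. (17) becomes useful for $h\gtrsim200$.

Second, if $G_E\lesssim1/h$, then $\bar Q$, $\bar C$, and $\bar T$ all equal $(p/h)\ln h+O(1/h)$. The two fitted decays $h^{-1}$ and $h^{-0.7}$ are thus incompatible as asymptotic laws.

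Third, Eq. (18) supports the derivative criterion of Ref. [5]. Suppose that $h_a<h_b\le2h_a$, that $G_E(h_a)\ge1-1/h_a$, and that $G_E(h_b)+1/h_b\le e^{-6A-6}$. Then $h_a\bar Q(h_a)\le A+1$ and $h_b\bar Q(h_b)\ge2A+3$, so

$$\bar Q(h_b)-\bar Q(h_a)\ge1/h_b.$$

A jump of the single-site entropy at the transition was proposed in Ref. [22]. If $G_E$ makes a jump of the above size as $N\to\infty$, the slope of $\bar Q$ must diverge at the same point.

We next determine the constant terms. Define

$$Q_*=\frac ph(\ln4h-1),\qquad\eta=|hG_E-\pi p|+\frac{\ln h}h.$$

**Theorem 4.** For every $N$,

$$\bar Q\le Q_*+O(\ln^2h/h^2).$$

If $\eta\le1$, then, with errors $O(\eta^{1/3}/h)$,

$$\bar Q=Q_*,\qquad\bar C=Q_*,\qquad\bar T=Q_*+\frac{\pi p}{4h}.\tag{24}$$

Under Eq. (13), and in particular for $N\le h^{c_0}$, the errors are $O(h^{-11/10})$ at large $h$.

*Proof.* Equations (2) and (6) give $Q_G=|\langle n/\Omega\rangle|+O(v/\Lambda)$, and $\mathbb E[v/\Lambda]\lesssim\ln^2h/h^2$. Since $|\langle n/\Omega\rangle|\le y$, Eq. (4) proves the first claim.

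Now let $\eta\le1$. Equations (10) and (11) give $\mathcal V\lesssim\eta/h$ and $\mathbb EV_i\lesssim1/h$.

*The discord.* Let $w_\pm$ be the probabilities of $n=\pm1$. The deficit $\xi=y-|\langle n/\Omega\rangle|$ satisfies

$$0\le\xi\le6\min(w_+,w_-)/\Lambda.$$

On $n=\pm1$, the operator $\zeta_1$ takes the values $\pm\psi(\delta+j)$, where $\psi(s)=s/\sqrt{1+s^2}$ and $j\in\{0,\pm1\}$. Let $\Gamma$ be the distance between these two sets of values. One of the sets lies at least $\Gamma/2$ from $\langle\zeta_1\rangle$, so $V_1\ge\frac14\Gamma^2\min(w_+,w_-)$. Therefore

$$\xi\lesssim\Lambda^{-1}\min(1,V_1/\Gamma^2).$$

For $|\delta|\ge2$ we have $\Gamma\ge\sqrt2$. For $|\delta|<2$ we have $\Gamma\gtrsim\operatorname{dist}(2\delta,\mathbb Z)$, because $\psi$ is odd and $\psi'$ is bounded below on $[-3,3]$. We cover the disorder by four events.

1. The event $|\delta|<2$, $\operatorname{dist}(2\delta,\mathbb Z)<\eta^{1/3}$ has probability $\lesssim\eta^{1/3}/h$.
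2. The rest of $\mathcal R$ contributes $\lesssim\mathcal V\eta^{-2/3}\lesssim\eta^{1/3}/h$ to $\mathbb E\xi$.
3. The part of $\mathcal R^c$ with $|\delta|\le\sqrt h$ contributes $\lesssim\mathbb E[|\delta|/(h\Lambda);|\delta|\le\sqrt h]\lesssim h^{-3/2}$.
4. The event $|\delta|>\sqrt h$ contributes $\lesssim h^{-1/2}\,\mathbb EV_1\lesssim h^{-3/2}$.

Hence

$$\mathbb E|Q_G-y|\lesssim\eta^{1/3}/h.\tag{25}$$

*The longitudinal correlation.* Equations (2), (3), and (6) give

$$\kappa=-x+\operatorname{Cov}(\zeta_1,\zeta_2)+O(v/\Lambda^2),$$

and the covariance has modulus at most $\sqrt{V_1V_2}$.

Let $e_1$ equal $V_1$ on $\mathcal R$, and the mirror image of $V_1$ about site 1 on $\mathcal R^c$. Then $\mathbb Ee_1=2\mathcal V$. On $\mathcal R^c$, apply Eq. (11) to both bonds of site 1 and use $\Lambda>\Lambda_L$. This shows that $V_1\lesssim e_1+\Lambda_L^{-2}$ in all cases. By symmetry, $V_2\lesssim e_2+\Lambda_R^{-2}$ with $\mathbb Ee_2=2\mathcal V$. Thus

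$$\sqrt{V_1V_2}\lesssim\sqrt{V_1e_2}+\frac{\sqrt{e_1}}{\Lambda_R}+\frac1{\Lambda_L\Lambda_R}.$$

The first two terms have means $\lesssim\sqrt\eta/h$, by the Cauchy–Schwarz inequality. The last has mean $\lesssim\ln^2h/h^2$. Therefore

$$\mathbb E|\kappa+x|\lesssim\sqrt\eta/h.\tag{26}$$

The expressions in Eq. (16) are Lipschitz in $|f|$ and $|\kappa|$. At $|f|=y$ and $|\kappa|=x\le y$, they equal $y$, $y$, and $y+x/2$. Equations (4), (25), and (26) prove Eq. (24). Under Eq. (13), Theorem 2 gives $\eta\lesssim h^{-1/3}\ln h$, which proves the last claim. ∎

Table I collects these laws. The local exponent of $Q_*$ is

$$-\frac{d\ln Q_*}{d\ln h}=1-\frac1{\ln4h-1}.$$

It equals $0.7$ near $h=19$ and tends slowly to 1, which offers an explanation of the fit in Ref. [5].

| Measure | Bound for every $N$ | Value for $N\le h^{c_0}$ | Fit in Ref. [5] |
|---|---|---|---|
| $G_E$ | $\ge\pi p/h$ | $\pi p/h$ | $h^{-1}$ |
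| $\bar Q$ | $\le Q_*$ | $Q_*$ | $h^{-0.7}$ |
| $\bar C$ | between $\bar Q$ and $\bar Q+G_E$ | $Q_*$ | $h^{-0.7}$ |
| $\bar T$ | between $\bar Q$ and $\bar Q+G_E$ | $Q_*+\pi p/(4h)$ | $h^{-0.7}$ |

*Table I. Strong-disorder behavior for $J=1$, omitting terms $o(1/h)$.*

Reference [5] averages over the central 10% of the spectrum. For a fixed central fraction $\phi$, Eq. (21) is unchanged and $s(\theta)\le2p/\phi$. Thus Eq. (17) holds with $q^3$ replaced by $\phi^2q^3$.

The exact laws also carry over. If $N,h\to\infty$ with $N\le h^{c_0}$, the window averages obey

$$G_E\sim\frac\pi{2h},\qquad\bar Q\sim\bar C\sim\bar T\sim\frac{\ln h}{2h}.\tag{27}$$

Indeed, Eqs. (12), (25), and (26) lose only a factor $1/\phi$, so it suffices to average $x$ and $y$ over the window. Let $O$ project on one configuration of the spins $0,\dots,3$, and let $H_0'$ be $H_0$ without their four fields. Then $\|H-H_0'\|\le N+2h=o(h\sqrt N)$.

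By the central limit theorem for sampling without replacement [23], $H_0'/(h\sqrt N)$ is asymptotically normal with mean zero and variance $1/12$, given any such configuration. Hence

$$\operatorname{tr}\big[Oe^{itH/(h\sqrt N)}\big]\to\tfrac1{16}e^{-t^2/24},$$

in probability over the other fields and uniformly in these four. By Lévy's continuity theorem, each configuration has weight $1/16+o(1)$ in the window. This replaces $p$ by $1/2+o(1)$ in Eq. (4) and proves Eq. (27).

## V. Conclusions

We have proved relations between the pairwise measures used to detect MBL in the random-field Heisenberg ring.

(i) For every length, the global entanglement bounds the mean discord from both sides. At strong disorder, the two detect the same loss of spin polarization, whether or not an MBL phase exists.

(ii) The two-spin resonance formulas give the smallest possible global entanglement and the largest possible discord, to order $J/h$. If the first is attained, all three geometric correlations follow exact laws with leading behavior $(J/h)\ln(h/J)$.

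(iii) These laws hold unconditionally for $N\le(h/J)^{c_0}$, and for all lengths under the light-cone condition (13).

Proving Eq. (13) for all $N$ at fixed $h$ remains open. So does removing the error $\varepsilon$ from Eq. (17), which would identify the critical points of the two measures at any disorder strength.

## Appendix: The light cone for $N\le h^{c_0}$

We use Theorem 1 of De Roeck, Giacomin, Huveneers, and Prośniak [14] in the following special case. Consider an open chain of $b$ spins with Hamiltonian $\sum_k\theta_kZ_k+(\gamma/2)^2\sum_kW_k$. The $\theta_k$ are independent and uniform in $[0,1]$, and each $W_k$ is a Hermitian bond operator of norm at most 1.

There are $\gamma_0,c,c'>0$ such that, for $\gamma<\gamma_0$, the following holds with probability at least $\exp(-\gamma^{c'}b)$. A unitary $U$ diagonalizes the Hamiltonian in the $Z$ basis, and every operator $O$ supported on an interval satisfies

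$$U^\dagger OU=\sum_{j\ge0}O_j,\qquad\|O_j\|\le\gamma^{cj}\|O\|,$$

with $O_j$ supported within distance $j$ of that interval. We call such a block good. Using good blocks as barriers follows Refs. [14,24].

Add $h$ to every field, which does not change $Z_1(t)$ or $Z_1^{(\ell)}(t)$. After division by $h$, every block has the above form with $\gamma=\sqrt{3/h}$. Choose $c_0=\min(1,c'/5)$ and an integer $\nu\ge24/c'$. Place $\nu$ disjoint blocks of length $b=\lfloor\ell/\nu\rfloor$ on each side of site 1, inside the segment of radius $\ell$.

For large $h$, each block fails to be good with probability at most $\gamma^{c'}b\le\gamma^{c'/2}$. By independence, the probability that one side has no good block is at most $2(3/h)^6$. This event contributes $O(h^{-3})$ to the left side of Eq. (13), which is $O(h^{-2}\ell^{-1})$ because $\ell\le h$.

Otherwise, choose a good block on each side and conjugate by the product of their unitaries. This leaves $Z_1$ fixed. Each block Hamiltonian becomes the sum of the diagonal parts of its conjugated local terms.

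Truncate these terms, and the conjugated bonds attached to the ends of the blocks, at range $r=\lfloor b/8\rfloor$. Take Hermitian parts if necessary. The total error has norm $\lesssim bh\gamma^{cr}$, for the ring and for the segment alike.

Let $H_{\rm in}$ collect the terms between the two blocks, the two truncated inner bonds, and the diagonal terms that meet the innermost $r+1$ sites of either block. Let $H_{\rm out}$ be the remainder. For $b\ge8$ we have $4r+4\le b$. A term of $H_{\rm in}$ and a term of $H_{\rm out}$ then either have disjoint supports or are both diagonal. Thus $H_{\rm out}$ commutes with $H_{\rm in}$ and with $Z_1$.

The truncated evolution of $Z_1$ is therefore generated by $H_{\rm in}$, which is the same for the ring and the segment. Duhamel's formula gives

$$\|Z_1(t)-Z_1^{(\ell)}(t)\|\lesssim t\,bh\,\gamma^{cr}.$$

For $\ell\ge\ell_*=\max(32\nu,256\nu/c)$ and $h\ge9$, we have $r\ge\ell/(16\nu)$ and $bh\gamma^{cr}\le h^{-c\ell/(128\nu)}$. This proves Eq. (13) with $c_1=c/(128\nu)$. ∎
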